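\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{algorithm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lt}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}

\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Integral Drawings of Outerplanar Graphs on a Polynomial Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integral drawing of a planar graph is a crossing-free straight-line
drawing in which all vertex coordinates and all edge lengths are integers.
Strengthening a conjecture of Harborth, Kleber conjectured that every planar
graph has such a drawing.

Integral drawings are known to exist for many graph classes, but grids of
polynomial size have been obtained only for trees, cacti and 3-connected cubic
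planar graphs. We prove that every $n$-vertex outerplanar graph has an integral
drawing, with all vertices on the outer face, on a grid of size
$n^{O(1)}\times n^{O(1)}$. The proof constructs infinite fans of Heronian
triangles whose denominators grow only polynomially, and interleaves
$O(\log\log n)$ such fans along the dual tree.

We also prove that every graph of treewidth at most two, and so every
series-parallel graph, has an integral drawing on a grid of size
$n^{O(\log n)}\times n^{O(\log n)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A straight-line drawing of a graph is \emph{crossing-free} if the vertices are
distinct points, no edge contains a vertex other than its ends, and two edges
meet at most in a common end. Such a drawing is \emph{integral} if every vertex
lies in $\Z^2$ and every edge has integer Euclidean length. (Integral drawings
are also called \emph{truly integral F\'ary embeddings}.)

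If the lengths are unrestricted, an $O(n)\times O(n)$ grid suffices for every
$n$-vertex planar graph \cite{FPP90,Sch90}. Harborth conjectured that every
planar graph has a crossing-free drawing with integer edge lengths (see
\cite{KH01}), and Kleber \cite{Kle08} conjectured that integer lengths and
integer coordinates can be achieved together. B\"ungener, F\"orster, Kobourov,
Miller and Zink \cite{BFKMZ} ask whether this can be done on a grid of
polynomial size, that is, with $O(\log n)$ bits per coordinate. They answer the
question for trees and cacti, and pose bounds for larger graph classes as an
open problem.

Outerplanar graphs are the natural next class, and they present a new
difficulty. The cycles of a cactus share no edges and can be drawn one at a
time. A maximal outerplanar graph is rigid. In an integral drawing, each of its
$n-2$ triangles is \emph{Heronian} (it has integer sides and integer area), and
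adjacent triangles must agree on a side. It is easy to glue scaled copies of
Heronian triangles together, but each gluing introduces a new denominator, and
the denominators multiply. The problem is already present in the \emph{fan}, a
path together with a vertex adjacent to all of its vertices. We know of no
earlier polynomial bound even for this graph.

\medskip
{\bf Related works:}
Geelen, Guo and McKinnon \cite{GGM08} found integral drawings of cubic planar
graphs. Biedl \cite{Bie11} observed that their method applies to planar
$(2,1)$-sparse graphs, which include the outerplanar and the series-parallel
graphs. Planar 3-trees are covered by \cite{KH01,Ben13}. These proofs rest on
density theorems for points at rational distances, such as that of Berry
\cite{Ber92}, and they give no bound on the grid. Without the condition on
the coordinates, Sun \cite{Sun11} treated planar $(2,3)$-sparse graphs, and
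Chang and Sun \cite{CS24} treated 4-regular planar graphs. Kintali \cite{Kin26}
recently studied the insertion of a vertex into a quadrilateral face, without
regard to size.

There are few quantitative results. Biedl \cite{Bie11} obtained an
$O(n)\times O(n)$ grid for 3-connected cubic planar graphs. F\"orster,
Kobourov, Miller and Zink \cite{FKMZ25} gave polynomial bounds for trees and
cacti. These were improved in \cite{BFKMZ} to grids of side $O(n\log n)$ for
trees and $O(n^2\log n)$ for cacti. The same paper shows that stars need area
$\Omega(n^2)$.

Several of our tools have earlier sources. Describing Heronian triangles by
the tangents of their half-angles is classical. Alon and Feldheim \cite{AF15}
generated the edge vectors of an outerplanar graph by multiplying complex
numbers along a tree, in drawings that may have crossings. Heavy and light
children are due to Sleator and Tarjan \cite{ST83}. He and He \cite{HH16}
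obtained small monotone drawings of trees by sorting the parts of a tree into
classes by scale and giving each class lattice vectors of a matching size. We
use this principle with doubly exponential scales, and with denominators in
place of lengths.

\medskip
{\bf Our results:}
We settle the polynomial grid question for outerplanar graphs: every $n$-vertex
outerplanar graph has an outerplanar integral drawing on a grid of side
$n^{O(1)}$ (Corollary \ref{cor:main}). For graphs of treewidth at most two we
obtain the quasi-polynomial side length $n^{O(\log n)}$ (Theorem \ref{thm:sp}).

Section \ref{sec:pre} expresses drawings by complex multipliers.
Section \ref{sec:outer} treats outerplanar graphs, and Section \ref{sec:sp}
treats graphs of treewidth two. Section \ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:pre}

We identify the plane with $\mathbb{C}$ and the grid with $\Z[i]$. We write
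$\log$ for $\log_2$, and we assume $n\ge 3$.

A \emph{rooted 2-tree} is built from a directed edge, the \emph{root}, by
repeating the following operation: choose an edge $e=PQ$, and add a new vertex
$Y$ and the directed edges $PY$ and $YQ$. We say that $e$ \emph{carries} the
triangle $PQY$ with \emph{apex} $Y$. The edges $PY$ and $YQ$ are the
\emph{left child} and the \emph{right child} of $e$ in this triangle, and
passing from $e$ to one of them is a \emph{move}. The edges of the graph are
thus the nodes of a rooted tree. We write $G(e)$ for the subgraph formed by $e$
and its descendants.

Every graph of treewidth at most two is a spanning subgraph of a rooted 2-tree.
Every outerplanar graph is a spanning subgraph of a maximal outerplanar graph.
When rooted at an outer edge, the latter is a rooted 2-tree in which each edge
carries at most one triangle. So it is enough to draw these graphs.

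\begin{definition}\label{def:step}
A \emph{step} is a number $\sigma\in\Q(i)$ with positive imaginary part such
that $|\sigma|$ and $|1-\sigma|$ are rational. Its \emph{base angles} are
$\alpha(\sigma)=\arg\sigma$ and $\beta(\sigma)=-\arg(1-\sigma)$.
\end{definition}

These are the angles at $0$ and at $1$ of the triangle with corners
$0,1,\sigma$. If $\sigma$ is a step, then so is its mirror image
$1-\overline{\sigma}$, with the base angles exchanged. A choice of one step for
each triangle determines a drawing.

\begin{algorithm}[htb]
\caption{Step Draw}\label{alg:step}
\begin{description}
\item[Input:] A rooted 2-tree, and a step for each of its triangles.
\item[1.] Draw the root from $0$ to $1$.
\item[2.] Whenever an edge $PQ$ has been drawn and carries a triangle with step
$\sigma$, draw the apex of that triangle at $P+\sigma(Q-P)$.
\end{description}
\end{algorithm}

Write $\vec e=Q-P$ for the vector of an edge $e=PQ$. A move to a left child
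multiplies this vector by $\sigma$, and a move to a right child multiplies it
by $1-\sigma$. We call this factor the \emph{multiplier} of the move. Hence
$\vec e$ is the product of the multipliers on the path from the root to $e$,
and $|\vec e\,|$ is rational. A Gaussian integer with rational modulus has
integer modulus, so we have:

\begin{property}\label{prop:scale}
Suppose that the drawing made by Algorithm \ref{alg:step} is crossing-free, and
that $N$ is a positive integer with $N\vec e\in\Z[i]$ for every edge $e$. Then
scaling by $N$ gives an integral drawing.
\end{property}

For a directed segment $PQ$ and $0\le\gamma<\pi/2$, let $\Delta(PQ,\gamma)$ be
the closed isosceles triangle to the left of $PQ$ with base $PQ$ and base
angles $\gamma$. (For $\gamma=0$ it is the segment itself.) A drawing of $G(e)$
is \emph{$\gamma$-confined} if it is crossing-free and all vertices except the
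ends of $e$ lie in the interior of $\Delta(e,\gamma)$.

\begin{lemma}\label{lem:glue}
Let $Y$ lie to the left of $PQ$, and let the angles of $PQY$ at $P$ and $Q$ be
at most $\varphi$. Let $\gamma\ge0$ with $\varphi+\gamma<\pi/2$. Then
$\Delta(PY,\gamma)$ and $\Delta(YQ,\gamma)$ meet only in $Y$. Their union lies
in $\Delta(PQ,\varphi+\gamma)$, avoids the interior of $PQY$, and meets the line
$PQ$ only in $P$ and $Q$.
\end{lemma}

\begin{proof}
The case $\gamma=0$ is clear, so let $\gamma>0$. Take $P=0$ and $Q=1$, and put
$\alpha=\arg Y$. Let $X$ be the third corner of $\Delta(PY,\gamma)$. Both $P$
and $Y$ lie in $\Delta=\Delta(PQ,\varphi+\gamma)$. Since
$\arg X=\alpha+\gamma$, the point $X$ is strictly above the real axis, and on
or below the line containing the left side of $\Delta$. The vector $X-Y$ has
argument $\pi+\alpha-\gamma\in(\pi-\varphi-\gamma,\,3\pi/2)$. So $X$ is also
below the line containing the right side of $\Delta$, and its real part is
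smaller than that of $Y$.

Thus $\Delta(PY,\gamma)\subseteq\Delta$, and all its points other than $Y$ have
smaller real part than $Y$. The line $PY$ separates it from the interior of
$PQY$. The symmetric statements for $\Delta(YQ,\gamma)$ complete the proof.
\end{proof}

\section{Integral Drawings of Outerplanar Graphs on an
$n^{O(1)}\times n^{O(1)}$ Grid}\label{sec:outer}

In this section, $G$ is a maximal outerplanar graph with $n$ vertices, rooted
at an outer edge. Its edges are the nodes of a binary tree $T$. The $n-1$
leaves of $T$ are the outer edges other than the root. Every internal node
carries one triangle, whose apex we call the apex of the node.

\subsection{Fan Systems}\label{sub:fan}

The following definition collects the arithmetic that we need.

\begin{definition}\label{def:fan}
Let $M\ge2$ be an integer, let $C>0$, and let $0<\kappa\le1$. Put
\[ d(m,k)=(2^m-1)\,M^{\,m+\lfloor 4\log k\rfloor}. \]
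A \emph{fan system} with constants $(M,C,\kappa)$ provides, for every integer
$m\ge10$, an infinite sequence of steps $\rho_1,\rho_2,\ldots$ whose partial
products $a_0=1$ and $a_k=\rho_1\cdots\rho_k$ satisfy, for all $k\ge1$:
\begin{description}
\item[(F1)] $|\rho_k|\ge\kappa$;
\item[(F2)] $\alpha(\rho_1)+\cdots+\alpha(\rho_k)\le C2^{-m}$ and
$\beta(\rho_k)\le C2^{-m}$;
\item[(F3)] $d(m,k)\,a_j\in\Z[i]$ for $0\le j\le k$.
\end{description}
\end{definition}

For large $m$, the points $0,a_0,\ldots,a_k$ form a drawing of a narrow fan
with center $0$, and their common denominator is polynomial in $k$. We
construct a fan system in Subsection \ref{sub:exist}. Until then, we assume
that one is given.

We first extend each fan to a rule that works along any path in a binary tree.
Fix $m$. For a word $W$ over $\{\Lt,\Rt\}$, let $\widehat W=\Lt W$; the extra
letter only ensures that $\widehat W$ is not empty. A \emph{run} is a maximal
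block of equal consecutive letters. If the last run of $\widehat W$ has length
$k$, define the step
\[
\sigma_m(W)=\begin{cases}
\rho_k & \text{if $\widehat W$ ends with $\Lt$},\\
1-\overline{\rho_k} & \text{if $\widehat W$ ends with $\Rt$}.
\end{cases}
\]
Appending $\Lt$ to $W$ has multiplier $\sigma_m(W)$, and appending $\Rt$ has
multiplier $1-\sigma_m(W)$. Let $\mu_m(W)$ be the product of the multipliers
met when $W$ is written letter by letter, starting from the empty word.

An appended letter is a \emph{repeat} if it equals the last letter of
$\widehat W$. Otherwise it is a \emph{left switch} or a \emph{right switch},
according to whether it is $\Lt$ or $\Rt$. Up to conjugation, a repeat has
multiplier $\rho_k$ and a switch has multiplier $1-\rho_k$.

\begin{lemma}\label{lem:word}
\begin{enumerate}
\item If the runs of $\widehat W$ have lengths $k_1,\ldots,k_\nu$, then
$\mu_m(W)\prod_{j=1}^{\nu}d(m,k_j)\in\Z[i]$.
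\item Suppose that a sequence of letters is appended to a word, and that it
contains no right switch, or no left switch. Then the absolute values of the
arguments of its multipliers sum to at most $3C2^{-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement 1: Consider a run of $k$ letters $\Lt$. Its letters after the first
contribute $\rho_1\cdots\rho_{k-1}=a_{k-1}$. If another run follows, the first
letter of that run contributes $1-\rho_k$, and the two contributions together
give $a_{k-1}-a_k$. A run of letters $\Rt$ gives the conjugates of these
numbers. So $\mu_m(W)$ has one factor for each run, and by (F3) the $j$th
factor becomes a Gaussian integer when multiplied by $d(m,k_j)$.

Statement 2: Left and right switches alternate, so the sequence contains at
most one switch. By (F2), the repeats before it, the switch itself, and the
repeats after it each contribute at most $C2^{-m}$.
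\end{proof}

\subsection{Doubly Exponential Partition of $T$}\label{sub:part}

One rule $\sigma_m$ cannot serve all of $T$, since a zigzag path may have
$\Omega(n)$ runs. We therefore color the nodes, and let each color keep its own
word. Because multiplication is commutative, a run of one color still
telescopes when it is interrupted by moves of other colors.

Let $w(e)$ be the number of leaves in the subtree of $T$ rooted at $e$. The
\emph{heavy} child of an internal node is the one with larger $w$ (the left
one in case of a tie), and the other child is \emph{light}. Put $K_r=2^{2^r}$.

\begin{definition}\label{def:color}
Let $e$ be an internal node with light child $e'$. The \emph{rank} of $e$ is
the integer $r\ge0$ with $K_r\le w(e)/w(e')<K_r^2$. The \emph{color} of $e$ is
the pair formed by its rank and the side of its heavy child.
\end{definition}

Every rank satisfies $2^r\le\log n$. Sums and products over colors $c$ range
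over both colors of each such rank, and $r(c)$ denotes the rank of $c$. Thus
\begin{equation}\label{eq:colors}
\sum_c 2^{r(c)}\le4\log n \qquad\text{and}\qquad \sum_c K_{r(c)}^{-2}<1 .
\end{equation}
For a node $e$, let $W_c(e)$ be the word that records, in order, the sides of
the moves made from nodes of color $c$ on the path from the root to $e$.

\begin{lemma}\label{lem:count}
Fix a node $e$, and let $k_{c,1},\ldots,k_{c,\nu_c}$ be the lengths of the runs
of $\widehat{W_c(e)}$. Then
\[
\sum_c 2^{r(c)}\nu_c\le10\log n
\qquad\text{and}\qquad
\sum_c\sum_{j=1}^{\nu_c}\log k_{c,j}\le22\log n .
\]
\end{lemma}

\begin{proof}
Along the path, $w$ starts below $n$ and stays at least $1$. Let $\lambda_c$ be
the number of moves from a node of color $c$ to its light child. Each of them
divides $w$ by at least $K_{r(c)}$, so $\sum_c2^{r(c)}\lambda_c\le\log n$. All
other moves from nodes of color $c$ go to the same side. Hence
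$\nu_c\le2\lambda_c+2$, and the first bound follows from (\ref{eq:colors}).

Any move from a node of rank $r$ multiplies $w$ by at most $1-K_r^{-2}$.
Therefore $\sum_c|W_c(e)|K_{r(c)}^{-2}\le\ln n$. Since $\log x\le x$ for all
$x>0$, we have
\[ \log k=2^{r+1}+\log(k/K_r^2)\le2^{r+1}+k/K_r^2 . \]
Summing over all runs, and using the first bound and (\ref{eq:colors}), gives
\[
\sum_c\sum_j\log k_{c,j}\le20\log n+\sum_c\frac{|W_c(e)|+1}{K_{r(c)}^2}
\le20\log n+\ln n+1\le22\log n. \qedhere
\]
\end{proof}

\subsection{Algorithm}\label{sub:alg}

Fix an integer $m_0\ge10$ such that $\varepsilon=4C2^{-m_0}$ is at most
$\kappa/16$. Color $c$ uses the fan with parameter $m_c=m_0+r(c)$. Then
$\sum_cC2^{-m_c}\le\varepsilon$.

\begin{algorithm}[htb]
\caption{Outerplanar Draw}\label{alg:outer}
\begin{description}
\item[Input:] A rooted maximal outerplanar graph $G$, and a fan system.
\item[1.] Color the internal nodes of $T$ as in Definition \ref{def:color}.
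\item[2.] For each internal node $e$, of color $c$, give the step
$\sigma_{m_c}(W_c(e))$ to the triangle carried by $e$.
\item[3.] Run Algorithm \ref{alg:step}.
\end{description}
\end{algorithm}

Grouping the multipliers by color, we get
\begin{equation}\label{eq:product}
\vec e=\prod_c\mu_{m_c}(W_c(e))\qquad\text{for every edge $e$.}
\end{equation}
A move from a node of color $c$ appends a letter to the word of $c$. We call
the move a repeat, a left switch or a right switch if this letter is one.

All base angles are at most $\varepsilon$, but over a long path the edges may
turn through a large angle. The next lemma shows that this causes no crossing.
The reason is that a path cannot turn much while it stays close to one end of
its first edge.

\begin{lemma}\label{lem:planar}
For every edge $e$, the drawing of $G(e)$ made by Algorithm \ref{alg:outer} is
$(\pi/4)$-confined, and each of its triangles is a face.
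\end{lemma}

\begin{proof}
We use induction from the leaves of $T$, for which there is nothing to prove.
Let $e=PQ$ be an internal node with apex $Y$. After a similarity, $P=0$ and
$Q=1$. Apply the induction hypothesis to the two children, and Lemma
\ref{lem:glue} with $\varphi=\varepsilon$ and $\gamma=\pi/4$. It follows that
the drawing of $G(e)$ is crossing-free, that its triangles are faces, and that
every vertex $Z\ne P,Q$ is strictly above the real axis.

Define the linear function $f(x+iy)=(y-x)/\sqrt2$, so that
$f(\zeta)=|\zeta|\sin(\arg\zeta-\pi/4)$. We show that $f(Z)<0$. Call a nonzero
vector $\zeta$ \emph{flat} if $|\arg\zeta|\le4\varepsilon$. Since
$4\varepsilon\le1/4$, a flat vector satisfies $f(\zeta)\le-|\zeta|/2$.

The vertex $Z$ is the apex of a node $e'$ in the subtree of $e$. Follow the
path from $e$ to the right child of $e'$, and watch the initial point of the
current edge. It starts at $0$ and ends at $Z$. A move to a left child leaves
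it in place, and a move to a right child adds the vector of the left sibling.
As long as no right switch has been made on this path, Lemma \ref{lem:word},
applied to each color, shows that the argument of the current edge is at most
$3\varepsilon$ in absolute value. The vectors of its children are then flat.

If the path has no right switch, $Z$ is a nonempty sum of flat vectors, and so
$f(Z)<0$.

Otherwise, let the first right switch be made from the node $g$, with apex $Y'$
and children $g_\Lt$ and $g_\Rt$. The move from $g$ to $g_\Lt$ is a repeat, so
$|\vec g_\Lt|\ge\kappa|\vec g\,|$ by (F1). The point $Y'$ is a sum of flat
vectors, one of which is $\vec g_\Lt$. Hence
\[ f(Y')\le-\kappa|\vec g\,|/2 . \]
By induction, $Z\in\Delta(g_\Rt,\pi/4)$. The edge $g_\Rt$ starts at $Y'$, its
vector is flat, and it is shorter than $g$ because the triangle carried by $g$
is obtuse at $Y'$. So $|Z-Y'|\le|\vec g\,|$, and either $Z=Y'$ or
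$-4\varepsilon\le\arg(Z-Y')\le\pi/4+4\varepsilon$. Hence
\[ f(Z-Y')\le|\vec g\,|\sin(4\varepsilon)\le\kappa|\vec g\,|/4 . \]
Adding the two inequalities gives $f(Z)<0$.

Thus $Z$ is strictly below the line containing the left side of
$\Delta(e,\pi/4)$. Exchanging left and right, and measuring from $Q$, gives the
same conclusion for the right side.
\end{proof}

\begin{theorem}\label{thm:main}
For any fan system, there is an integer $N=n^{O(1)}$ such that the drawing made
by Algorithm \ref{alg:outer}, scaled by $N$, is an integral drawing of $G$ in
$[0,N]\times[0,N/2]$ with all vertices on the outer face. The exponent depends
only on $(M,C,\kappa)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:planar}, the drawing is crossing-free and lies in
$[0,1]\times[0,1/2]$. Its $n-2$ triangles are faces, so by Euler's formula they
are all of its bounded faces. A leaf of $T$ is an edge of only one triangle,
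and every vertex is an end of such an edge. Hence all vertices are on the outer
face.

Define
\[
N=M^{\lfloor(10m_0+88)\log n\rfloor}
\prod_c\left(2^{m_c}-1\right)^{\lfloor10\cdot2^{-r(c)}\log n\rfloor}.
\]
The logarithm of the product over $c$ is at most
$20\log n\sum_{r\ge0}(m_0+r)2^{-r}=40(m_0+1)\log n$. So $N=n^{O(1)}$.

Fix an edge $e$, and use the notation of Lemma \ref{lem:count}. By
(\ref{eq:product}) and Lemma \ref{lem:word}, $\vec e$ becomes a Gaussian
integer when multiplied by
\[
\prod_c\prod_{j=1}^{\nu_c}d(m_c,k_{c,j})=M^{E}\prod_c(2^{m_c}-1)^{\nu_c},
\qquad E=\sum_c m_c\nu_c+\sum_c\sum_j\lfloor4\log k_{c,j}\rfloor .
\]
Since $m_c\le m_02^{r(c)}$, Lemma \ref{lem:count} gives
$E\le(10m_0+88)\log n$. It also gives $\nu_c\le10\cdot2^{-r(c)}\log n$. So the
displayed number divides $N$, and Property \ref{prop:scale} applies.
\end{proof}

\subsection{The Existence of Fan Systems}\label{sub:exist}

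Put $s(u)=(1+iu)^2$. For rationals $0<u<v$, define
\[
\rho(u,v)=\frac{u\,s(v)}{v\,s(u)},
\qquad\text{so that}\qquad
1-\rho(u,v)=\frac{(v-u)(1+uv)}{v\,s(u)} .
\]
As $|s(u)|=1+u^2$ and $\arg s(u)=2\arctan u$, the number $\rho=\rho(u,v)$ is a
step, and
\begin{equation}\label{eq:bounds}
|\rho|\ge u/v,\qquad \alpha(\rho)\le2(v-u),\qquad \beta(\rho)\le2u .
\end{equation}

Most steps of our fans come from a countdown through the values of the two
polynomials
\begin{align*}
F(t)&=(t^2-121)(t^2-225)\,(t-16+4i)^2(t+16+4i)^2,\\
H(t)&=(t-12)(t-11)(t+12)(t+13)\,(t-16+4i)^2(t+17+4i)^2 .
\end{align*}

\begin{lemma}\label{lem:down}
For every integer $t\ge512$, both $H(t)/F(t+1)$ and $F(t)/H(t)$ are steps of
the form $\rho(u,v)$, where $u$ and $v$ are $1/t+O(1/t^2)$.
\end{lemma}

\begin{proof}
For integers $a>a'>0$ and $0<b<b'$, the definition gives
\begin{equation}\label{eq:homog}
\rho\Bigl(\frac ba,\frac{b'}{a'}\Bigr)
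=\frac{ab}{a'b'}\cdot\frac{(a'+ib')^2}{(a+ib)^2}.
\end{equation}
For the first step, take
\begin{align*}
a+ib&=(t-12)(t-11)+i(t+13)=(t-8-3i)(t-15+4i),\\
a'+ib'&=(t-14)(t-10)+i(t+16)=(t-8-3i)(t-16+4i).
\end{align*}
Since $F(t+1)=(t-14)(t-10)(t+12)(t+16)(t-15+4i)^2(t+17+4i)^2$, the value of
(\ref{eq:homog}) is
\[
\frac{(t-12)(t-11)(t+13)(t-16+4i)^2}{(t-14)(t-10)(t+16)(t-15+4i)^2}
=\frac{H(t)}{F(t+1)} .
\]
For the second step, take
\begin{align*}
a+ib&=(t+11)(t+15)+i(t-15)=(t+9-3i)(t+17+4i),\\
a'+ib'&=(t+12)(t+13)+i(t-12)=(t+9-3i)(t+16+4i).
\end{align*}
Now the value of (\ref{eq:homog}) is
\[
\frac{(t+11)(t+15)(t-15)(t+16+4i)^2}{(t+12)(t+13)(t-12)(t+17+4i)^2}
=\frac{F(t)}{H(t)} .
\]
In both cases, $b/a$ and $b'/a'$ are $1/t+O(1/t^2)$.
\end{proof}

A countdown that starts at $t$ has the denominator $F(t)$, which depends on its
length. Condition (F3) asks for powers of one fixed integer $M$ instead. This
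matters, because different branches of $T$ use countdowns of different lengths,
and $N$ must be a common multiple of all denominators. The next lemma shows how
a bounded number of steps can produce the factor $F(2^m)$ in the numerator.

\begin{lemma}\label{lem:setup}
There are polynomials $g_0,\ldots,g_{23},h\in\Q(i)[y]$ with
\[ g_0(y)=1-y\qquad\text{and}\qquad g_{23}(y)=(1-y^2)\,h(y)\,F(1/y) \]
such that the following holds. If $y=2^{-m}$ with $m\ge10$, then every quotient
$g_k(y)/g_{k-1}(y)$ is a step $\rho(u,v)$ in which $u/y$ and $v/y$ lie between
two positive absolute constants.
\end{lemma}

\begin{proof}
We start with $1-y$ and multiply it by one step at a time. We use three
operations, and describe their effect up to constant factors that do not depend
on $y$.

\emph{Operation I$(p)$.} Suppose that the current product has the factor $1-x$,
where $x=y/2^j$. Put $u=x/(2-x)$. Multiply successively by
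\[
\rho\Bigl(u,\frac{2u}{1-u^2}\Bigr)=\frac{(2-x+ix)^2}{8(1-x)}
\qquad\text{and}\qquad
\rho(u,py)=\frac{(2-x)\,s(py)}{2^jp\,(2-x+ix)^2}.
\]
The first step replaces the factor $1-x$ by $(2-x+ix)^2$. The second replaces
that factor by $(1-x/2)\,s(py)$.

\emph{Operation II$(p)$.} Multiply by
\[
\rho\Bigl(\frac{(p+1)y}{1-py^2},\,2(p+1)y\Bigr)
=\frac{(1-py^2)\,s(2(p+1)y)}{2\,s(y)\,s(py)} .
\]
The equality follows from $(1+iy)(1+ipy)=1-py^2+i(p+1)y$. This step replaces
the factor $s(y)s(py)$ by $(1-py^2)\,s(2(p+1)y)$.

\emph{Operation III.} Multiply by
\[
\rho\Bigl(y,\frac{8y}{1-272y^2}\Bigr)
=\frac{(1-272y^2+8iy)^2}{8\,(1-272y^2)\,s(y)} .
\]
This step replaces the factor $(1-272y^2)\,s(y)$ by $(1-272y^2+8iy)^2$.

For $p=1,121,225,272$ in turn, perform I$(1)$, I$(p)$ and II$(p)$. Then perform
I$(1)$ and III. The nine applications of Operation I use $j=0,\ldots,8$, in
this order. There are $23$ steps in all. For $0<y\le2^{-10}$, each of them has
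$0<u<v$, and $u/y$ and $v/y$ are bounded above and below by positive constants.
Each step divides only by factors that are present, so all partial products
$g_k$ are polynomials in $y$. The last one is a constant multiple of
\[
\Bigl(1-\frac{y}{2^9}\Bigr)\prod_p s(2(p+1)y)\cdot(1-y^2)\cdot
(1-121y^2)(1-225y^2)(1-272y^2+8iy)^2 .
\]
Since $(t-16+4i)(t+16+4i)=t^2+8it-272$, the last three factors multiply to
$y^8F(1/y)$. So $g_{23}$ has the stated form.
\end{proof}

Lemma \ref{lem:setup} uses up a factor $1-y$ and leaves a factor $1-y^2$. We
can therefore repeat it with $y^2$ in place of $y$.

\begin{lemma}\label{lem:exist}
A fan system exists.
\end{lemma}

\begin{proof}
Let $D$ be a positive integer that clears the denominators of all coefficients
of $g_0,\ldots,g_{23},h$. Let $\delta$ be the largest degree of these
polynomials, and put $M=2^{\delta}D$. Then $M^mg(2^{-m})\in\Z[i]$ for each of
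these polynomials $g$ and each $m\ge1$.

For $y=2^{-m}$ with $m\ge10$, the \emph{stage} with parameter $m$ consists of
the $23$ steps of Lemma \ref{lem:setup}, followed by the two steps of Lemma
\ref{lem:down} for each of $t=2^m-1,2^m-2,\ldots,2^{m-1}$. It has $23+2^m$
steps. Let $b$ be a partial product of the stage. Then $(1-y)b$ equals $g_k(y)$
for some $k$, or $(1-y^2)h(y)F(t)$ or $(1-y^2)h(y)H(t)$ for some integer $t$.
Writing $B$ for the product of the whole stage, we obtain
\begin{equation}\label{eq:stage}
M^m(1-y)\,b\in\Z[i]
\qquad\text{and}\qquad
M^m\,\frac{1-y}{1-y^2}\,B\in\Z[i].
\end{equation}
By (\ref{eq:bounds}), all steps of the stage have modulus at least an absolute
constant $\kappa\in(0,1]$, and have $\beta=O(y)$. The first $23$ steps have
$\alpha=O(y)$, and the other $1/y$ steps have $\alpha=O(y^2)$. So the angles
$\alpha$ of the stage sum to $O(y)$.

Given $m\ge10$, let $\rho_1,\rho_2,\ldots$ be the concatenation of stages
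$0,1,2,\ldots$, where stage $j$ has parameter $2^jm$. Put $y_j=2^{-2^jm}$, so
that $y_{j+1}=y_j^2$. Condition (F1) holds, and so does (F2) with an absolute
constant $C$, because $\sum_jy_j\le2\cdot2^{-m}$.

Suppose that $\rho_k$ belongs to stage $j$. Then $a_k=B_0\cdots B_{j-1}b$,
where $B_l$ is the product of stage $l$ and $b$ is a partial product of stage
$j$. Hence
\[
(1-y_0)\,a_k=\prod_{l<j}\Bigl(\frac{1-y_l}{1-y_{l+1}}\,B_l\Bigr)\cdot(1-y_j)\,b .
\]
By (\ref{eq:stage}), $(2^m-1)M^{(2^{j+1}-1)m}a_k\in\Z[i]$. If $j=0$, the
exponent of $M$ is $m$. If $j\ge1$, then stage $j-1$ is complete, so
$k>2^{2^{j-1}m}$ and the exponent is less than $4\log k$. In both cases,
$d(m,k)a_k\in\Z[i]$. Since $d(m,k)$ divides $d(m,k+1)$, condition (F3) follows.
\end{proof}

\begin{corollary}\label{cor:main}
Every $n$-vertex outerplanar graph has an integral drawing, with all vertices
on the outer face, on a grid of size $n^{O(1)}\times n^{O(1)}$. The drawing can
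be computed in polynomial time.
\end{corollary}

\begin{proof}
Add edges to make the graph maximal outerplanar, apply Theorem \ref{thm:main}
with the fan system of Lemma \ref{lem:exist}, and delete the added edges. Only
the first $n$ steps of $O(\log\log n)$ fans are needed. They are given by
explicit formulas in numbers of $O(\log n)$ bits.
\end{proof}

\section{Graphs of Treewidth Two}\label{sec:sp}

In a general rooted 2-tree, an edge may carry many triangles. We nest them, and
leave between consecutive triangles an angular gap that is wide enough for the
descendants of the inner one.

\begin{theorem}\label{thm:sp}
Every $n$-vertex graph of treewidth at most two has an integral drawing on a
grid of size $n^{O(\log n)}\times n^{O(\log n)}$.
\end{theorem}

The proof needs isosceles steps with nearly prescribed angles.

\begin{lemma}\label{lem:iso}
Let $0<\eta<\varphi\le1/2$. There is a step $\sigma$ with
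$\varphi-\eta<\alpha(\sigma)=\beta(\sigma)\le\varphi$ such that
$4\sigma\prod_l2^l(2^l+1)\in\Z[i]$, where the product ranges over the integers
$l\ge0$ with $\eta/2<2^{-l}\le4\varphi$.
\end{lemma}

\begin{proof}
If $x=\ln(p/q)>0$ for positive integers $p$ and $q$, then
$\sigma=(1+i\sinh x)/2$ is a step, since $|\sigma|=|1-\sigma|=(\cosh x)/2$.
Moreover, $4pq\sigma\in\Z[i]$. Both base angles equal
$\psi(x)=\arctan(\sinh x)$. On $[0,1]$ we have $1/2\le\psi'\le1$, so
$\psi(x^*)=\varphi$ for some $x^*\le2\varphi\le1$.

Put $\delta_l=\ln(1+2^{-l})$. Then $2^{-l-1}\le\delta_l\le2^{-l}$ and
$\delta_l\le2\delta_{l+1}$. Let $l^*$ be the least integer with
$2^{-l^*}\le\eta$. Start with $x=0$. For $l=0,\ldots,l^*$, add $\delta_l$ to $x$
if the sum is at most $x^*$. Since $x^*<2\delta_0$, induction gives
$0\le x^*-x<\delta_l$ after round $l$. At the end,
$\varphi-\eta<\psi(x)\le\varphi$, and in particular $x>0$. We have $x=\ln(p/q)$
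with $p=\prod(2^l+1)$ and $q=\prod2^l$, both products being over the chosen
indices. Every chosen index satisfies
$\eta/2<2^{-l}\le2\delta_l\le2x^*\le4\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sp}]
We may assume that the graph is a rooted 2-tree. In this proof, $w(e)$ denotes
the number of triangles in $G(e)$. For a triangle $\tau=PQY$ carried by $PQ$,
put $w(\tau)=1+w(PY)+w(YQ)$. Among the triangles carried by an edge, choose one
with the largest $w$ and call it \emph{heavy}. The others are \emph{light}. Let
$\theta=1/(2n^2)$, and let $m=O(\log n)$ be the least integer $m\ge10$ with
$C2^{-m}<\theta$.

\emph{The steps.} Give each heavy triangle one of two colors, according to
which of its two child edges has the larger $w$ (the left one in case of a
tie). Let $W_c(e)$ record the sides of the moves through heavy triangles of
color $c$ on the path from the root to $e$.

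Let $e$ carry the triangles $\tau_0,\ldots,\tau_k$, where $\tau_0$ is heavy and
has color $c$. Put $w_j=w(\tau_j)$ and $S_j=w_0+\cdots+w_{j-1}$, so that
$S_{k+1}=w(e)$. Give $\tau_0$ the step $\sigma_m(W_c(e))$. For $j\ge1$, give
$\tau_j$ the step of Lemma \ref{lem:iso} for
\[ \varphi=\theta(S_{j+1}^2-w_j^2)\qquad\text{and}\qquad\eta=\theta w_j^2 . \]
Since $S_j\ge w_j$, we have $\varphi-\eta\ge\theta S_j^2$. So the lemma applies,
and the base angle $\alpha_j$ of $\tau_j$ satisfies
\begin{equation}\label{eq:window}
\theta S_j^2<\alpha_j\le\theta(S_{j+1}^2-w_j^2).
\end{equation}
Now run Algorithm \ref{alg:step}.

\emph{There are no crossings.} We show by induction that the drawing of $G(e)$
is $\theta w(e)^2$-confined. This is trivial if $e=PQ$ carries no triangle.
Otherwise, let $U_j$ be the union of the drawings of $G(e')$ over the two
children $e'$ in $\tau_j$, with the points $P$ and $Q$ removed. Apply Lemma
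\ref{lem:glue} to $\tau_j$ with $\gamma=\theta(w_j-1)^2$. It shows that these
two drawings meet only in the apex of $\tau_j$. The larger base angle of
$\tau_j$ plus $\gamma$ is less than $\theta S_{j+1}^2$. For $j\ge1$ this follows
from (\ref{eq:window}), and for $j=0$ from
$C2^{-m}+\theta(w_0-1)^2<\theta w_0^2$. So $U_j$ lies in the interior of
$\Delta(e,\theta S_{j+1}^2)$. For $j\ge1$, the set $U_j$ avoids the interior of
$\tau_j=\Delta(e,\alpha_j)$, which contains $U_0,\ldots,U_{j-1}$ by
(\ref{eq:window}). Hence the sets $U_j$ are pairwise disjoint, and the
induction is complete. In particular, the whole drawing lies in the unit
square.

\emph{The denominators.} Consider the path from the root to any edge. A move
to the smaller child of a triangle at least halves $w+1$, so there are at most
$\log n$ such moves. Each of the two words $\widehat{W_c}$ therefore has at
most $2\lfloor\log n\rfloor+2$ runs, of length at most $n$ each. By Lemma
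\ref{lem:word}, the product of the multipliers of the heavy triangles becomes a
Gaussian integer when multiplied by
\[ N_1=d(m,n)^{4\lfloor\log n\rfloor+4}. \]

Let $\tau^1,\tau^2,\ldots$ be the light triangles on the path, carried by
$e^1,e^2,\ldots$ respectively. We have $w(e^{j+1})<w(\tau^j)\le w(e^j)/2$. So
there are at most $\log n$ of them, and $w(e^{j+3})<w(\tau^j)/4$. An index $l$
that occurs in the product of Lemma \ref{lem:iso} for $\tau^j$ satisfies
\[ \theta\,w(\tau^j)^2/2<2^{-l}\le4\theta\,w(e^j)^2 . \]
It follows that $l<2\log n+2$, and that $l$ does not occur for any $\tau^{j'}$
with $j'\ge j+3$. Thus the product of the multipliers of the light triangles
becomes a Gaussian integer when multiplied by
\[ N_2=4^{\lfloor\log n\rfloor}\prod_{0\le l<2\log n+2}\bigl(2^l(2^l+1)\bigr)^3 . \]
The number $N=N_1N_2=2^{O(\log^2n)}$ does not depend on the path. Property
\ref{prop:scale} completes the proof.
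\end{proof}

\section{Conclusion}\label{sec:conc}

Outerplanar graphs have integral drawings on grids of polynomial size, and
graphs of treewidth two have them on grids of quasi-polynomial size. The
exponent in Corollary \ref{cor:main} is large, and we have not tried to
optimize it. The best lower bound that we know is the area $\Omega(n^2)$ needed
by stars \cite{BFKMZ}.

We do not know whether a polynomial grid suffices for all series-parallel
graphs, let alone for all planar graphs. A first test case is $K_{2,n}$. A
polynomial drawing of it requires two grid points, and $\Omega(n)$ further grid
points off the line through them, whose distances from both are integers of
size $n^{O(1)}$. If no such configurations exist, then Kleber's conjecture
fails on polynomial grids.

\end{document}
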